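\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gm}{\Gamma}
\newcommand{\Lm}{\Lambda}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\oQ}{\overline{Q}}
\DeclareMathOperator{\tr}{tr}
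\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Large deviation principle for density profiles of interacting quantum gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the particle density in a large window of an interacting Bose or Fermi gas in thermal equilibrium, when the container is much larger than the window or infinite.
In a classical gas, the probability of an atypical density is governed by the free energy.
For quantum gases, this was proved by Lebowitz, Lenci, and Spohn without interaction, and by Gallavotti, Lebowitz, and Mastropietro in perturbative regimes.
We prove it for every superstable regular pair potential, in every dimension, and at all positive temperatures and all densities, including those of phase coexistence.
We obtain a large deviation principle for the whole density profile, and show that it persists when the temperature tends to zero more slowly than the inverse diameter of the window.
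The proof adapts the method of near additivity and lifting that Hiraoka, Kanazawa, Miyanaga, and Tsunoda developed for persistence diagrams, and combines it with a reverse Golden--Thompson inequality.
\end{abstract}

\section{Introduction}

Particles of a gas continually enter and leave any fixed window $\Lm\subset\R^d$, so their number $N(\Lm)$ is random even in equilibrium.
Einstein's theory of fluctuations predicts that, for a large window,
\begin{equation}\label{eq:Einstein}
\P\bigl(N(\Lm)\approx\rho|\Lm|\bigr)\approx\exp\Bigl(-\frac{|\Lm|}{T}\bigl\{f_T(\rho)-\mu\rho+p_T(\mu)\bigr\}\Bigr).
\end{equation}
Here, $T$ is the temperature, $\mu$ the chemical potential, $p_T$ the \textit{pressure}, and $f_T$ the \textit{free energy density}.
For classical particles, this is a well-established part of large deviation theory, which goes back to Lanford~\cite{La73}; see Georgii~\cite{Ge94} for superstable interactions.

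For a \textit{quantum gas}, two situations must be distinguished.
If $\Lm$ is the whole container, then $N(\Lm)$ commutes with the Hamiltonian, and its moment generating function is a ratio of partition functions.
If $\Lm$ is only a part of the container, then the two operators do not commute, and this identity is lost.
Lebowitz, Lenci, and Spohn~\cite{LLS00} took up the second situation and proved~\eqref{eq:Einstein} for ideal gases.
Gallavotti, Lebowitz, and Mastropietro~\cite{GLM02} proved it for interacting Bose and Fermi gases when both the typical and the observed densities are small.
They also treated Boltzmann statistics with a bounded repulsive potential, and weakly interacting fermions on a lattice or on the line.
Their work leaves open whether~\eqref{eq:Einstein} holds for Bose and Fermi gases at all temperatures and densities, as it does for classical gases.

In this article, we answer this question affirmatively for all superstable regular pair potentials, a class that contains the hard-sphere and Lennard-Jones potentials.
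We prove a \textit{large deviation principle} for the particle numbers in finitely many windows (Theorem~\ref{thm:tuple}), and then for the density profile as a random measure (Theorem~\ref{thm:profile}).
Nothing is assumed about uniqueness of the equilibrium state, decay of correlations, or absence of Bose--Einstein condensation.
For windows of diameter of order $L$, the temperature may even tend to zero, provided that $LT\to\infty$.
At still lower temperatures, and in ground states, we show that an atypical density has probability at most $\exp(-cL^{d+1})$ (Theorem~\ref{thm:cold}).

We follow the scheme by which Hiraoka, Kanazawa, Miyanaga, and Tsunoda~\cite{HKMT22}, extending the work of Sepp\"al\"ainen and Yukich~\cite{SY01}, treated persistence diagrams.
They show that certain counts are \textit{nearly additive} over large cubes, deduce a large deviation principle for tuples of counts, and lift it to a random measure by means of histograms.
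Their argument uses the independence of distant cubes, which a quantum gas does not have.
We therefore prove near additivity for the logarithm of the partition function (Theorem~\ref{thm:add}).
The error depends only on the cubes that are cut out and not on the container, which allows us to cancel the contribution of the exterior.
A trace inequality (Proposition~\ref{prop:trace}) then places the moment generating function between two ratios of partition functions.
The lower bound is the Golden--Thompson inequality.
The upper bound costs only a shift of the chemical potential by the squared gradient of the test function, and this shift disappears in the scaling limit.
The lifting step is taken from~\cite{HKMT22}.

Let us compare this with other work on quantum large deviations.
Lattice systems have been treated at high temperature~\cite{LR05,NR04,OR11} and in dimension one~\cite{LR05,Og10}, and Hirsch, Jansen, and Jung~\cite{HJJ20} treated the quasi-one-dimensional jellium.
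The approach of~\cite{LR05,OR11} compares the state in the window with the Gibbs state of the isolated window, up to a factor $e^{o(|\Lm|)}$.
Pettinari~\cite{Pe26} and Wesle~\cite{We26} recently showed that this \textit{weak Gibbs property} can fail for quantum spin systems.
Our proof does not use it.

Several of our tools have precedents.
We cut states by the localization in Fock space of~\cite{DG99,HLS09,Le11}.
Bounds on local particle numbers for superstable interactions are due to Ruelle~\cite{Ru70} in the classical case, and were studied for bosons by Park~\cite{Pa85}.
Lemma~\ref{lem:moment} is a weak bound of this kind with a short variational proof.
For a container on the same scale as the external field, Corollary~\ref{cor:local}~(2) is the barometric formula studied by Marchioro and Presutti~\cite{MP73}.
The proof of the trace inequality combines Davies's exponential weights~\cite{Da87} with the classical use of determinants to bound products of singular values.

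Section~\ref{sec:model} describes the model and states the results.
Section~\ref{sec:add} proves near additivity.
Particle numbers are treated in Section~\ref{sec:numbers}, and density profiles in Section~\ref{sec:profile}.
Appendices~\ref{sec:Fock} and~\ref{sec:tools} collect the facts that we need about states on Fock space and about large deviations.

\section{Model and main results}\label{sec:model}

The dimension $d\ge1$ and the statistics, Bose or Fermi, are fixed throughout.
We introduce the interaction in Subsection~\ref{ssec:pot} and the Gibbs states in Subsection~\ref{ssec:Gibbs}.
The results are stated in Subsection~\ref{ssec:main}.

\subsection{Pair potentials}\label{ssec:pot}

We write $|x|$ and $|x|_\infty$ for the Euclidean and maximum norms of $x\in\R^d$, and $|\Lm|$ for the Lebesgue measure of a set $\Lm$.
The \textit{cells} are the sets $C_i\coloneqq i+[-1/2,1/2)^d$ with $i\in\Z^d$.
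For an integer $R\ge0$, let
\[
Q_R\coloneqq\{x\in\R^d\mid|x|_\infty<R+1/2\}.
\]
Given a configuration $X=(x_1,\ldots,x_n)$, let $N(\Lm)$ be the number of its points in $\Lm$, let $n_i\coloneqq N(C_i)$, and write $X(w)\coloneqq\sum_aw(x_a)$ for a function $w$.
We fix an even Borel function $v\colon\R^d\to(-\infty,\infty]$, and set $U(X)\coloneqq\sum_{a<a'}v(x_a-x_{a'})$.
The following two assumptions are always in force.

\begin{asm}[Superstability]\label{asm:ss}
There exist $A>0$ and $B\ge0$ such that $U(X)\ge\sum_i(An_i^2-Bn_i)$ for every finite configuration $X$.
\end{asm}

\begin{asm}[Regularity]\label{asm:reg}
There exist an integer $r\ge1$ and a bounded nonincreasing function $\psi\colon[0,\infty)\to[0,\infty)$ with $\int_{\R^d}\psi(|x|)\,dx<\infty$ such that $v(x)\ge-\psi(|x|)$ for all $x$, and $v(x)\le\psi(|x|)$ for $|x|\ge r$.
\end{asm}

\begin{eg}
These are the usual assumptions of the classical theory~\cite{Ge94,Ru70}.
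They hold for every compactly supported $v\ge0$ that is bounded below by a positive constant near the origin, and in particular for hard spheres.
They also hold for the Lennard-Jones potential $|x|^{-12}-|x|^{-6}$ in $\R^3$.
\end{eg}

\subsection{Gibbs states}\label{ssec:Gibbs}

A \textit{container} is a bounded open set $V\subset\R^d$, possibly empty.
Let $\cF_n(V)$ be the symmetric or antisymmetric subspace of $L^2(V^n)$, according to the statistics, and let $\cF(V)\coloneqq\bigoplus_{n\ge0}\cF_n(V)$, where $\cF_0(V)=\mathbb C$.
Let $w$ be a bounded Borel function, which plays the role of a local chemical potential.
The quadratic form
\[
q_{V,w}(\Psi)\coloneqq\int_{V^n}\bigl\{|\nabla\Psi|^2+(U(X)-X(w))|\Psi|^2\bigr\}\,dX
\]
is defined on those $\Psi\in\cF_n(V)\cap H^1_0(V^n)$ for which it is finite.
It is closed and bounded below, so it determines a self-adjoint operator on the closure $\cH_n$ of its domain.
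The space $\cH_n$ does not depend on $w$, and may be smaller than $\cF_n(V)$, for instance when there is a hard core.
The \textit{Hamiltonian} $H_{V,w}$ is the direct sum of these operators, and its traces are taken over $\bigoplus_n\cH_n$.

A \textit{state on $V$} is a positive operator $\Gm$ of trace one on $\cF(V)$ that commutes with the particle number.
Write $\Gm=\sum_k\alpha_k|\Psi_k\rangle\langle\Psi_k|$, where $\alpha_k>0$ and the $\Psi_k$ are orthonormal with definite particle numbers.
The \textit{configuration of $\Gm$} is the random outcome $X$ of a measurement of all positions: we choose $k$ with probability $\alpha_k$, and then $X$ with density $|\Psi_k|^2$.
Its expectation is denoted by $\E_\Gm$.
The entropy and the kinetic energy are
\[
S(\Gm)\coloneqq-\sum_k\alpha_k\log\alpha_k
\quad\text{and}\quad
\cK(\Gm)\coloneqq\sum_k\alpha_k\int|\nabla\Psi_k|^2\,dX,
\]
where $\cK(\Gm)=\infty$ unless every $\Psi_k$ belongs to $H_0^1$.
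We call $\Gm$ \textit{admissible} if $\cK(\Gm)$ and $\E_\Gm[U]$ are finite.
In that case $\E_\Gm[N(V)^2]$ and $S(\Gm)$ are finite too (see Appendix~\ref{sec:Fock}).
For $T\ge0$, we define
\begin{align}
\Pi_{T,w}(\Gm)&\coloneqq TS(\Gm)-\cK(\Gm)-\E_\Gm[U(X)-X(w)],\nonumber\\
P_T(V,w)&\coloneqq\sup\{\Pi_{T,w}(\Gm)\mid\text{$\Gm$ is an admissible state on $V$}\}.\label{eq:P}
\end{align}
A maximizer is called a \textit{Gibbs state at $(T,V,w)$}.
For $T>0$, the Gibbs variational principle says that
\[
P_T(V,w)=T\log\tr e^{-H_{V,w}/T},
\]
and that the Gibbs state is $e^{-H_{V,w}/T}$ divided by its trace.
For $T=0$, the number $-P_0(V,w)$ is the lowest eigenvalue of $H_{V,w}$, and the Gibbs states are ground states.
By~\eqref{eq:P}, $P_T(V,w)$ is nondecreasing in $T$, $V$, and $w$, and convex in $(T,w)$.
Testing with the vacuum shows that it is nonnegative.

For a constant $\mu\in\R$, the pressure and the free energy density are
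\begin{equation}\label{eq:pressure}
p_T(\mu)\coloneqq\lim_{R\to\infty}\frac{P_T(Q_R,\mu)}{|Q_R|}
\quad\text{and}\quad
f_T(\rho)\coloneqq\sup_{\mu'\in\R}\{\mu'\rho-p_T(\mu')\}.
\end{equation}
The existence of such limits is classical~\cite{Ru69}, and also follows from Corollary~\ref{cor:local}.

\subsection{Main results}\label{ssec:main}

We fix $\mu\in\R$, a nonempty open set $O\subset\R^d$, and temperatures $T_L\ge0$, indexed by $L\in\N$, that converge to some $T\in[0,\infty)$.
The basic case is $O=\R^d$ and $T_L\equiv T>0$.
We consider random configurations $\{X_L\}_{L\in\N}$ of either of the following kinds.
\begin{itemize}
\item[(a)] \textit{Finite containers.}
$X_L$ is the configuration of a Gibbs state at $(T_L,V_L,\mu)$, where every compact subset of $O$ lies in $L^{-1}V_L$ for all large $L$.
There is no other restriction on the size or shape of $V_L$.
\item[(b)] \textit{Infinite volume.}
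For each $L$, $X_L$ is a limit in law, for the vague topology, of configurations of Gibbs states at $(T_L,V^k,\mu)$ as $k\to\infty$, where every compact subset of $\R^d$ lies in $V^k$ for all large $k$.
Such limits exist along subsequences by Lemma~\ref{lem:moment}.
\end{itemize}
Let $\cM(O)$ be the space of Radon measures on $O$ with the vague topology, and write $\xi g\coloneqq\int g\,d\xi$.
The \textit{density profile} is
\[
\xi_L\coloneqq L^{-d}\sum_{x\in X_L,\;x/L\in O}\delta_{x/L}\in\cM(O).
\]
A \textit{window} is a bounded Borel set $\Lm$ with $\overline\Lm\subset O$, $|\Lm|>0$, and $|\partial\Lm|=0$.
Thus $\xi_L(\Lm)/|\Lm|$ is the particle density in $L\Lm$.
We set
\[
\varphi(t)\coloneqq p_T(\mu+t)-p_T(\mu)
\quad\text{and}\quad
J(\rho)\coloneqq\sup_{t\in\R}\{t\rho-\varphi(t)\}=f_T(\rho)-\mu\rho+p_T(\mu).
\]
The function $J$ is nonnegative, and vanishes exactly on $[\rho_-,\rho_+]$, where $\rho_-$ and $\rho_+$ are the left and right derivatives of $p_T$ at $\mu$.

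\begin{df}
Random variables $\{Z_L\}_{L\in\N}$ in a Hausdorff space satisfy the \textit{large deviation principle} (LDP) with speed $a_L\to\infty$ and \textit{good rate function} $I$ if $I$ takes values in $[0,\infty]$, has compact sublevel sets, and
\[
\limsup_{L\to\infty}a_L^{-1}\log\P(Z_L\in F)\le-\inf_FI,
\qquad
\liminf_{L\to\infty}a_L^{-1}\log\P(Z_L\in G)\ge-\inf_GI
\]
for all closed sets $F$ and open sets $G$.
\end{df}

Our first result concerns particle numbers.
For one window and a constant temperature, it is the precise form of~\eqref{eq:Einstein}.

\begin{thm}\label{thm:tuple}
Suppose that $T_L>0$ and $LT_L\to\infty$.
Let $\Lm_1,\ldots,\Lm_h$ be disjoint windows.
Then, the $\R^h$-valued process
\[
\biggl\{\biggl(\frac{\xi_L(\Lm_1)}{|\Lm_1|},\ldots,\frac{\xi_L(\Lm_h)}{|\Lm_h|}\biggr)\biggr\}_{L\in\N}
\]
satisfies the LDP with speed $L^d/T_L$ and good convex rate function $(\rho_1,\ldots,\rho_h)\mapsto\sum_{j=1}^h|\Lm_j|J(\rho_j)$.
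\end{thm}

The second result describes the whole profile.

\begin{thm}\label{thm:profile}
Suppose that $T_L>0$ and $LT_L\to\infty$.
Then, $\{\xi_L\}_{L\in\N}$ satisfies the LDP in $\cM(O)$ with speed $L^d/T_L$ and good convex rate function
\[
I(\xi)\coloneqq\begin{cases}
\displaystyle\int_OJ(\rho(u))\,du&\text{if $\xi(du)=\rho(u)\,du$,}\\[2mm]
\infty&\text{if $\xi$ is not absolutely continuous.}
\end{cases}
\]
\end{thm}

The last result needs no lower bound on the temperature.
We set
\[
\tau_L\coloneqq\min\{1/T_L,L\},
\]
with the convention $1/0=\infty$.

\begin{thm}\label{thm:cold}
For every window $\Lm$ and $\delta>0$, there exists $c>0$ such that
\[
\P\biggl(\frac{\xi_L(\Lm)}{|\Lm|}\notin[\rho_--\delta,\rho_++\delta]\biggr)\le\exp(-c\tau_LL^d)
\]
for all large $L$.
For ground states, the right-hand side is $\exp(-cL^{d+1})$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:cold} is only an upper bound; we do not prove an LDP when $LT_L$ stays bounded.
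Coulomb interactions violate Assumption~\ref{asm:reg} and are not covered.
\end{rem}

\section{Near additivity of logarithmic partition functions}\label{sec:add}

Here we show that cubes can be cut out of any container at a cost that is small compared with their volume.
The result is stated in Subsection~\ref{ssec:add_stmt}.
In Subsection~\ref{ssec:add_pf}, we derive it from two lemmas, which are proved in Subsection~\ref{ssec:add_lem}.

\subsection{Statement of result}\label{ssec:add_stmt}

\begin{thm}\label{thm:add}
For every $M>0$, there exists a sequence $\delta_R\to0$ with the following property.
Let $0\le T\le M$ and $|w|\le M$, let $V$ be a container, and let $Q^1,\ldots,Q^m\subset V$ be disjoint translates of $Q_R$ by vectors in $\Z^d$, where $R\ge1$.
Then,
\[
\biggl|P_T(V,w)-\sum_{a=1}^mP_T(Q^a,w)-P_T\Bigl(V\setminus\bigcup_{a=1}^m\overline{Q^a},w\Bigr)\biggr|\le\delta_R\,m|Q_R|.
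\]
\end{thm}

For a function $g$ on $\R^d$, we write $g_L(x)\coloneqq g(x/L)$.
Functions with compact support in $O$ are extended by zero.

\begin{cor}\label{cor:local}
The following statements hold.
\begin{enumerate}
\item[\textup{(1)}] The limit in~\eqref{eq:pressure} exists, and is convex, nondecreasing, and locally Lipschitz in $(T,\mu)\in[0,\infty)\times\R$.
\item[\textup{(2)}] Let $T_L\to T$, and let $V_L$ be as in \textup{(a)}.
Then, for every $g\in C_c(O)$,
\[
\lim_{L\to\infty}L^{-d}\bigl\{P_{T_L}(V_L,\mu+g_L)-P_{T_L}(V_L,\mu)\bigr\}=\int_O\varphi(g(u))\,du.
\]
\end{enumerate}
\end{cor}

\subsection{Proofs of Theorem~\ref{thm:add} and Corollary~\ref{cor:local}}\label{ssec:add_pf}

Let $0\le T\le M$ and $|w|\le M$, and abbreviate $\Pi=\Pi_{T,w}$ and $P(V)=P_T(V,w)$.
The constants below depend only on $d$, $v$, and $M$.
Let $\langle V\rangle$ be the number of cells that meet $V$.
For an admissible state $\Gm$ on $V$, Assumption~\ref{asm:ss} and the entropy bound~\eqref{eq:entropy} give
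\begin{equation}\label{eq:apriori}
\Pi(\Gm)\le c_M|V|+\sum_i\E_\Gm\bigl[(B+M+1)n_i-An_i^2\bigr]\le c_0\langle V\rangle-\frac A2\sum_i\E_\Gm[n_i^2],
\end{equation}
where $c_0\coloneqq c_M+(B+M+1)^2/(2A)$.
In particular,
\begin{equation}\label{eq:volume}
0\le P(V)\le c_0\langle V\rangle.
\end{equation}
For $z\in\Z^d$ and $R\ge1$, we set
\[
\kappa(z)\coloneqq\psi(\dist(C_0,C_z))+\pi^2\mathbf 1_{\{z=0\}}
\quad\text{and}\quad
\eps_R\coloneqq\sum_{z\in\Z^d}\kappa(z)\min\Bigl\{1,\frac{|z|_\infty+1}{R}\Bigr\}.
\]
Assumption~\ref{asm:reg} implies that $\kappa$ is summable, and hence $\eps_R\to0$.

The first lemma cuts a state along the layer of cells with $|i|_\infty=R$.

\begin{lem}\label{lem:cut}
Let $\Gm$ be an admissible state on $V$, let $m_i\coloneqq\E_\Gm[n_i^2]$, and let $R\ge1$.
Then, there exist admissible states $\Gm_\inn$ on $V\cap Q_R$ and $\Gm_\out$ on $V\setminus\oQ_{R-1}$ such that $\E_{\Gm_\inn}[n_i^2]=m_i$ for $|i|_\infty<R$, and
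\[
\Pi(\Gm)\le\Pi(\Gm_\inn)+\Pi(\Gm_\out)+e_R,
\quad\text{where}\quad
e_R\coloneqq\sum_{|i|_\infty\le R\le|j|_\infty}\kappa(j-i)\frac{m_i+m_j}2.
\]
\end{lem}

The second lemma controls the error uniformly in the container.

\begin{lem}\label{lem:moment}
There exists $b<\infty$, depending only on $d$, $v$, and $M$, such that $\E_\Gm[n_i^2]\le b$ for every container $V$, every Gibbs state $\Gm$ at $(T,V,w)$, and every $i\in\Z^d$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
If $|i|_\infty\le R\le|i+z|_\infty$, then $R-|z|_\infty\le|i|_\infty\le R$.
For fixed $z$, the number of such $i$ is at most $|Q_R|$, and also at most $2d(|z|_\infty+1)(2R+1)^{d-1}$.
Therefore,
\begin{equation}\label{eq:eta}
b\sum_{|i|_\infty\le R\le|j|_\infty}\kappa(j-i)\le\eta_R\coloneqq bd\,\eps_R|Q_R|=o(R^d).
\end{equation}
Applying the two lemmas to a Gibbs state, we obtain, for every container $V$,
\begin{equation}\label{eq:upper}
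P(V)\le P(V\cap Q_R)+P(V\setminus\oQ_{R-1})+\eta_R.
\end{equation}

Next, take Gibbs states on $V\cap Q_R$ and $V\setminus\oQ_{R+r}$, and form their product as in Appendix~\ref{sec:Fock}.
The two configurations are independent, and their distance is at least $r$.
By Assumption~\ref{asm:reg}, Lemma~\ref{lem:moment}, and~\eqref{eq:eta}, their expected mutual interaction is at most $\eta_R$.
Hence, the product is an admissible state on $V$, and
\begin{equation}\label{eq:lower}
P(V)\ge P(V\cap Q_R)+P(V\setminus\oQ_{R+r})-\eta_R.
\end{equation}

It remains to compare the exterior terms in~\eqref{eq:upper} and~\eqref{eq:lower}.
We apply~\eqref{eq:upper} to the container $V\setminus\oQ_{R-1}$ and the radius $R+r+1$.
With~\eqref{eq:volume}, this gives
\[
P(V\setminus\oQ_{R-1})-P(V\setminus\oQ_{R+r})\le\eta_R'\coloneqq c_0\langle Q_{R+r+1}\setminus\oQ_{R-1}\rangle+\eta_{R+r+1}=o(R^d).
\]
By monotonicity, $P(V\setminus\oQ_R)$ lies between the two terms on the left.
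Consequently,
\[
|P(V)-P(V\cap Q_R)-P(V\setminus\oQ_R)|\le\eta_R+\eta_R'.
\]
We set $\delta_R\coloneqq(\eta_R+\eta_R')/|Q_R|$.
The estimate is uniform in $V$ and $w$, so it holds for every lattice translate of $Q_R$.
Each open cube $Q^a$ is disjoint from the closures of the others.
Removing the cubes one at a time therefore proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
For fixed $R$, we call the sets $(2R+1)z+Q_R$ with $z\in\Z^d$ \textit{blocks}.

(1) Let $T,|\mu|\le M$.
Apply Theorem~\ref{thm:add} to $V=Q_n$ and all the blocks that it contains.
The remaining set meets $O(n^{d-1})$ cells as $n\to\infty$.
By~\eqref{eq:volume}, the sequence $P_T(Q_n,\mu)/|Q_n|$ is bounded, and all its limit points are within $\delta_R$ of $P_T(Q_R,\mu)/|Q_R|$.
Since $\delta_R\to0$, the limit exists, and
\begin{equation}\label{eq:rate_p}
\bigl|p_T(\mu)-P_T(Q_R,\mu)/|Q_R|\bigr|\le\delta_R.
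\end{equation}
Nonnegativity, monotonicity, and convexity pass to the limit.
They imply that, on $[0,M]\times[-M,M]$, the difference quotients of the pressure in either variable lie between $0$ and $p_{M+1}(M+1)$.

(2) Choose $M$ larger than $\sup_LT_L$ and $|\mu|+\sup|g|$, and let $K\subset O$ be a compact neighborhood of $\supp g$.
Let $Q^1,\ldots,Q^m$ be the blocks whose closures meet $\supp g_L$.
For large $L$, they lie in $LK\subset V_L$, so $m|Q_R|\le|K|L^d$.
We apply Theorem~\ref{thm:add} with $w=\mu+g_L$ and with $w=\mu$.
The two exterior terms are equal.
Hence, $P_{T_L}(V_L,\mu+g_L)-P_{T_L}(V_L,\mu)$ differs by at most $2\delta_R|K|L^d$ from
\[
\sum_{a=1}^m\bigl\{P_{T_L}(Q^a,\mu+g_L)-P_{T_L}(Q^a,\mu)\bigr\}.
\]
Monotonicity in $w$ and~\eqref{eq:rate_p} give
\[
p_{T_L}\Bigl(\mu+\inf_{Q^a}g_L\Bigr)-\delta_R
\le\frac{P_{T_L}(Q^a,\mu+g_L)}{|Q_R|}
\le p_{T_L}\Bigl(\mu+\sup_{Q^a}g_L\Bigr)+\delta_R,
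\]
and likewise with $0$ in place of $g_L$.
By (1) and the convergence of Riemann sums, the upper and lower limits of the expression in (2) are within $4\delta_R|K|$ of $\int\varphi(g)\,du$.
We conclude by letting $R\to\infty$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:cut} and~\ref{lem:moment}}\label{ssec:add_lem}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $\vartheta$ equal $0$ on $(-\infty,-1/4]$ and $\pi/2$ on $[1/4,\infty)$, and be linear in between.
Define
\[
\chi_\inn(x)\coloneqq\cos\vartheta(|x|_\infty-R)
\quad\text{and}\quad
\chi_\out(x)\coloneqq\sin\vartheta(|x|_\infty-R).
\]
These functions are supported in $Q_R$ and $\R^d\setminus\oQ_{R-1}$, respectively.
The function $|\nabla\chi_\inn|^2+|\nabla\chi_\out|^2$ is at most $\pi^2$, and vanishes outside the cells with $|i|_\infty=R$.
Let $\Gm_\inn$ and $\Gm_\out$ be the states given by Lemma~\ref{lem:loc}, and let $X=X_\inn\cup X_\out$ be the splitting described there.
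Since $n_i\le n_i^2$, we have
\[
S(\Gm)\le S(\Gm_\inn)+S(\Gm_\out)
\quad\text{and}\quad
\cK(\Gm_\inn)+\cK(\Gm_\out)\le\cK(\Gm)+\pi^2\sum_{|i|_\infty=R}m_i.
\]
The points of $X_\inn$ lie in cells with $|i|_\infty\le R$, and those of $X_\out$ lie in cells with $|j|_\infty\ge R$.
By the lower bound on $v$,
\[
U(X_\inn)+U(X_\out)\le U(X)+\sum_{|i|_\infty\le R\le|j|_\infty}\psi(\dist(C_i,C_j))\,n_in_j,
\]
where $n_i$ counts the points of $X$.
As $U$ is bounded below on configurations in $V$, both new states are admissible.
We take expectations, use $2n_in_j\le n_i^2+n_j^2$ and $X(w)=X_\inn(w)+X_\out(w)$, and combine the three estimates.
This proves the inequality for $\Pi$.
Finally, every point of $X$ in a cell with $|i|_\infty<R$ belongs to $X_\inn$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Choose an integer $k\ge1$ such that $2^d\eps_k\le A/4$.
The numbers $m_i=\E_\Gm[n_i^2]$ are finite, and only finitely many are nonzero.
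Thus,
\[
m^*\coloneqq\max_{z\in\Z^d}\sum_{|i-z|_\infty\le k}m_i
\]
is finite and attained.
After translating $V$ and $w$, we may assume that it is attained at $z=0$.

Apply Lemma~\ref{lem:cut} with $k<R\le2k$.
The state $\Gm_\out$ is also an admissible state on $V$, so $\Pi(\Gm_\out)\le\Pi(\Gm)$.
Therefore $\Pi(\Gm_\inn)\ge-e_R$, and~\eqref{eq:apriori} for $\Gm_\inn$ yields
\begin{equation}\label{eq:Cacc}
\frac A2m^*\le c_0(4k+1)^d+e_R.
\end{equation}
We average over the $k$ values of $R$.
A pair $(i,i+z)$ occurs in $e_R$ only if $|i|_\infty\le2k$, and then for at most $\min\{k,|z|_\infty+1\}$ of these values.
Moreover, a lattice cube of side $4k+1$ is covered by $2^d$ lattice cubes of side $2k+1$.
Hence,
\[
\frac1k\sum_{R=k+1}^{2k}e_R
\le\sum_{z\in\Z^d}\kappa(z)\min\Bigl\{1,\frac{|z|_\infty+1}k\Bigr\}\sum_{|i|_\infty\le2k}\frac{m_i+m_{i+z}}2
\le2^d\eps_km^*\le\frac A4m^*.
\]
With~\eqref{eq:Cacc}, this gives $m^*\le b\coloneqq4c_0(4k+1)^d/A$.
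\end{proof}

\section{Large deviation principle for particle numbers}\label{sec:numbers}

In Subsection~\ref{ssec:mgf}, we pass from partition functions to moment generating functions.
Theorems~\ref{thm:tuple} and~\ref{thm:cold} are then proved in Subsection~\ref{ssec:pf_numbers}.

\subsection{Properties of moment generating functions}\label{ssec:mgf}

The next inequality has no error term depending on the interaction or the container.

\begin{prop}\label{prop:trace}
Let $\Gm$ be a Gibbs state at $(T,V,\mu)$, where $T\ge0$.
Let $g\in C_c^\infty(\R^d)$ be real-valued, and let $\tau>0$ satisfy $\tau T\le1$.
Then,
\begin{equation}\label{eq:reverse}
\tau^{-1}\log\E_\Gm\bigl[e^{\tau X(g)}\bigr]\le P_T\Bigl(V,\mu+g+\frac{\tau^2}4|\nabla g|^2\Bigr)-P_T(V,\mu).
\end{equation}
If $\tau T=1$, then we also have
\begin{equation}\label{eq:GT}
\tau^{-1}\log\E_\Gm\bigl[e^{\tau X(g)}\bigr]\ge P_T(V,\mu+g)-P_T(V,\mu).
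\end{equation}
\end{prop}

\begin{proof}
Set $\widetilde w\coloneqq\mu+g+\tau^2|\nabla g|^2/4$.
Write $H=H_{V,\mu}$ and $\widetilde H=H_{V,\widetilde w}$, and let $q$ and $\widetilde q$ be their forms.
We first work in $\cH_n$ for a fixed $n$.
Let $G$ be multiplication by $X(g)$.
This function is smooth, symmetric, and bounded, and $|\nabla G|^2=X(|\nabla g|^2)$ is bounded.
Hence, $G$ and $e^{tG}$ preserve the common form domain and its closure $\cH_n$.
The Golden--Thompson inequality $\tr e^{-\tau(H-G)}\le\tr(e^{-\tau H}e^{\tau G})$, see~\cite[Chapter~8]{Si05}, gives~\eqref{eq:GT} after summation over $n$.

We turn to~\eqref{eq:reverse}.
For $\Psi\in\cH_n$, let $u(t)\coloneqq e^{tG}e^{-tH}\Psi$.
This function is continuous for $t\ge0$.
For $t>0$, it is differentiable and belongs to the form domain.
The pointwise identity
\[
\operatorname{Re}\bigl\{\nabla(e^{tG}\bar u)\cdot\nabla(e^{-tG}u)\bigr\}=|\nabla u|^2-t^2|\nabla G|^2|u|^2
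\]
shows that, for $0<t\le\tau/2$,
\begin{align}
\frac d{dt}\|u\|^2
&=2\langle u,Gu\rangle-2\operatorname{Re}q(e^{tG}u,e^{-tG}u)\nonumber\\
&=2\langle u,Gu\rangle-2q(u)+2t^2\int|\nabla G|^2|u|^2\,dX
\le-2\widetilde q(u).\label{eq:Gronwall}
\end{align}

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\widetilde H$ on $\cH_n$.
Let $y_1\ge y_2\ge\cdots$ be those of the positive, injective, compact operator
\[
Y\coloneqq e^{-\tau H/2}e^{\tau G}e^{-\tau H/2},
\]
with orthonormal eigenvectors $\Psi_1,\Psi_2,\ldots$.
Fix a finite $k\le\dim\cH_n$, and set
\[
u_j(t)\coloneqq e^{tG}e^{-tH}\Psi_j
\quad\text{and}\quad
D(t)\coloneqq\det\bigl(\langle u_i(t),u_j(t)\rangle\bigr)_{i,j\le k}.
\]
Then $D(0)=1$ and $D(\tau/2)=y_1\cdots y_k$.
Also, $D(t)>0$ because $e^{tG}e^{-tH}$ is injective.

Given $t_0\in(0,\tau/2]$, choose linear combinations $\hat u_1,\ldots,\hat u_k$ of $u_1,\ldots,u_k$, with constant coefficients, that are orthonormal at time $t_0$.
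Their Gram determinant is a constant multiple of $D$, and each of them satisfies~\eqref{eq:Gronwall}.
Therefore, by the variational principle for sums of eigenvalues,
\[
(\log D)'(t_0)=\sum_{j=1}^k\frac d{dt}\|\hat u_j(t)\|^2\Big|_{t=t_0}
\le-2\sum_{j=1}^k\widetilde q(\hat u_j(t_0))\le-2\sum_{j=1}^k\lambda_j.
\]
Integration gives $\sum_{j\le k}\log y_j\le\sum_{j\le k}(-\tau\lambda_j)$ for every $k$.
Such inequalities between the partial sums of two nonincreasing sequences are preserved when an increasing convex function is applied to the terms (Weyl's majorization lemma; see~\cite[Chapter~1]{Si05}).
Thus,
\begin{equation}\label{eq:Y}
\|Y\|\le\|e^{-\tau\widetilde H}\|
\quad\text{and}\quad
\tr Y^s\le\tr e^{-s\tau\widetilde H}\quad\text{for all $s>0$.}
\end{equation}
These bounds hold for each $n$, and hence on $\bigoplus_n\cH_n$.

If $T=0$, then $H=-P_0(V,\mu)$ on the range of $\Gm$, so
\[
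\E_\Gm\bigl[e^{\tau X(g)}\bigr]=e^{-\tau P_0(V,\mu)}\tr(\Gm Y)\le e^{\tau\{P_0(V,\widetilde w)-P_0(V,\mu)\}}.
\]
If $T>0$, let $\theta\coloneqq\tau T\in(0,1]$.
H\"older's inequality for traces and~\eqref{eq:Y} with $s=1/\theta$ yield
\[
\tr\bigl(e^{\tau G}e^{-H/T}\bigr)=\tr\bigl(Ye^{-(1-\theta)H/T}\bigr)
\le\bigl(\tr e^{-\widetilde H/T}\bigr)^\theta\bigl(\tr e^{-H/T}\bigr)^{1-\theta}.
\]
Dividing by $\tr e^{-H/T}$ proves~\eqref{eq:reverse}.
\end{proof}

Let $\widetilde\Gm$ be a Gibbs state at $(T,V,\widetilde w)$.
Using it as a trial state for $P_T(V,\mu)$, we see that the right-hand side of~\eqref{eq:reverse} is at most $\E_{\widetilde\Gm}[X(\widetilde w-\mu)]$.
By Lemma~\ref{lem:moment}, this is bounded uniformly in $V$.
Choosing $\tau g\ge t\mathbf 1_\Lm$, we conclude that
\begin{equation}\label{eq:expmom}
\sup_{V,\Gm}\E_\Gm\bigl[e^{tN(\Lm)}\bigr]<\infty
\end{equation}
for every bounded Borel set $\Lm$ and $t>0$.
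The supremum is over all containers and Gibbs states, with $T$ and $\mu$ fixed.

\begin{prop}\label{prop:limit}
In both cases \textup{(a)} and \textup{(b)}, the following statements hold.
\begin{enumerate}
\item[\textup{(1)}] For every $g\in C_c^\infty(O)$,
\[
\limsup_{L\to\infty}\frac1{\tau_LL^d}\log\E\bigl[\exp(\tau_LL^d\,\xi_Lg)\bigr]\le\int_O\varphi\bigl(g+|\nabla g|^2/4\bigr)\,du.
\]
\item[\textup{(2)}] Suppose that $T_L>0$ and $LT_L\to\infty$, and set $a_L\coloneqq L^d/T_L$.
Let $g$ be a bounded Borel function that is continuous almost everywhere and has compact support in $O$.
Then,
\[
\lim_{L\to\infty}a_L^{-1}\log\E\bigl[\exp(a_L\,\xi_Lg)\bigr]=\int_O\varphi(g)\,du.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We begin with case (a) and a smooth $g$.
We have $L^d\xi_Lg=X_L(g_L)$ and
\[
\tau_L^2|\nabla g_L(x)|^2=(\tau_L/L)^2|\nabla g(x/L)|^2.
\]
Since $\tau_L\le L$, statement (1) follows from~\eqref{eq:reverse}, monotonicity in $w$, and Corollary~\ref{cor:local}~(2).
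Under the assumption of (2), $\tau_L=1/T_L$ for large $L$, and $\tau_L/L\to0$.
The same argument then bounds the upper limit by $\int\varphi(g+\eps|\nabla g|^2)\,du$ for every $\eps>0$.
By~\eqref{eq:GT}, the lower limit is at least $\int\varphi(g)\,du$.
Letting $\eps\to0$ proves (2) for smooth $g$.

In case (b), fix a smooth $g$ and $L$.
The function $X\mapsto\exp(\tau_LX(g_L))$ is vaguely continuous.
By~\eqref{eq:expmom}, it is uniformly integrable along the sequence of containers that defines $X_L$.
Hence, that sequence contains a container $V_L\supset Q_{L^2}$ for which the expectation of this function is within a factor $2$ of its expectation for $X_L$.
As $\tau_LL^d\to\infty$, both statements for smooth $g$ follow from case (a).

Finally, a function $g$ as in (2) is Riemann integrable.
Thus, there exist $g^\pm\in C_c^\infty(O)$ with $g^-\le g\le g^+$ and $|g^\pm|\le\sup|g|+1$ such that $\int(g^+-g^-)\,du$ is arbitrarily small.
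Since $\xi_L$ is a positive measure and $\varphi$ is locally Lipschitz, (2) extends to $g$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:tuple} and~\ref{thm:cold}}\label{ssec:pf_numbers}

At a first-order phase transition, $\varphi$ is not differentiable, and the G\"artner--Ellis theorem does not give the full lower bound.
We reach the missing densities by placing two phases in different parts of a window.
The following lemma selects the phases.

\begin{lem}\label{lem:convex}
Let $J(\rho)<\infty$ and $\eps>0$.
Then, there exist $\theta\in(0,1)$ and points $t^-,t^+$ at which $\varphi$ is differentiable such that $\sigma^\pm\coloneqq\varphi'(t^\pm)$ satisfy
\[
|\theta\sigma^-+(1-\theta)\sigma^+-\rho|<\eps
\quad\text{and}\quad
\theta J(\sigma^-)+(1-\theta)J(\sigma^+)<J(\rho)+\eps.
\]
\end{lem}

\begin{proof}
Being convex and lower semicontinuous, $J$ is continuous on the interval $\{J<\infty\}$.
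We may therefore assume that $\rho$ lies in the relative interior of this interval.
Then $J$ has a subgradient $t$ at $\rho$.
This means that $J(\rho)=t\rho-\varphi(t)$ and $\rho=\theta_0\varphi'_-(t)+(1-\theta_0)\varphi'_+(t)$ for some $\theta_0\in[0,1]$, where $\varphi'_\pm$ are the one-sided derivatives.
Let $t^-\uparrow t$ and $t^+\downarrow t$ through points of differentiability, and let $\theta\to\theta_0$ within $(0,1)$.
Then $\sigma^\pm\to\varphi'_\pm(t)$, and
\[
J(\sigma^\pm)=t^\pm\sigma^\pm-\varphi(t^\pm)\to t\varphi'_\pm(t)-\varphi(t).
\]
The two convex combinations thus converge to $\rho$ and $J(\rho)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tuple}]
We apply Proposition~\ref{prop:limit}~(2) with $g=\sum_jt_j\mathbf 1_{\Lm_j}$.
It shows that the vectors $(\xi_L(\Lm_j))_{j=1}^h$ satisfy the hypothesis of Theorem~\ref{thm:GE} with
\[
\Phi(t)=\sum_{j=1}^h|\Lm_j|\varphi(t_j),
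\quad\text{so that}\quad
\Phi^*(y)=\sum_{j=1}^h|\Lm_j|J(y_j/|\Lm_j|).
\]
This proves the upper bound, and shows that the rate function is good and convex.

For the lower bound, fix $\eps>0$ and $\rho_1,\ldots,\rho_h$ with $J(\rho_j)<\infty$.
Choose $\theta_j$, $t_j^\pm$, and $\sigma_j^\pm$ by Lemma~\ref{lem:convex}.
Cut $\Lm_j$ by a hyperplane into two windows $\Lm_j^-$ and $\Lm_j^+$ of volumes $\theta_j|\Lm_j|$ and $(1-\theta_j)|\Lm_j|$.
The function $\Phi$ associated with these $2h$ windows is differentiable at $(t_j^\pm)$.
Let $E_L$ be the event that every $\xi_L(\Lm_j^\pm)/|\Lm_j^\pm|$ is within $\eps$ of $\sigma_j^\pm$.
Theorem~\ref{thm:GE} gives
\[
\liminf_{L\to\infty}a_L^{-1}\log\P(E_L)\ge-\sum_{j,\pm}|\Lm_j^\pm|J(\sigma_j^\pm)\ge-\sum_{j=1}^h|\Lm_j|(J(\rho_j)+\eps).
\]
On $E_L$, every $\xi_L(\Lm_j)/|\Lm_j|$ is within $2\eps$ of $\rho_j$.
As $\eps$ is arbitrary, the lower bound for open sets follows.
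\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cold}]
Choose $\gamma\in C_c^\infty(O)$ with $\gamma\ge\mathbf 1_\Lm$ and $\rho_+\int\gamma\,du<(\rho_++\delta)|\Lm|$.
For $\eps>0$, Markov's inequality and Proposition~\ref{prop:limit}~(1) with $g=\eps\gamma$ give
\[
\limsup_{L\to\infty}\frac{\log\P\bigl(\xi_L(\Lm)\ge(\rho_++\delta)|\Lm|\bigr)}{\tau_LL^d}
\le\int_O\varphi\Bigl(\eps\gamma+\frac{\eps^2}4|\nabla\gamma|^2\Bigr)\,du-\eps(\rho_++\delta)|\Lm|.
\]
The integral equals $\eps\rho_+\int\gamma\,du+o(\eps)$, so the right-hand side is negative for small $\eps$.
For the lower tail, choose $0\le\gamma\le\mathbf 1_\Lm$ with $\rho_-\int\gamma\,du>(\rho_--\delta)|\Lm|$, and take $g=-\eps\gamma$.
The corresponding bound is $\eps(\rho_--\delta)|\Lm|-\eps\rho_-\int\gamma\,du+o(\eps)$, which is again negative for small $\eps$.
\end{proof}

\section{Large deviation principle for density profiles}\label{sec:profile}

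We now lift Theorem~\ref{thm:tuple} to $\cM(O)$ by the histogram method of~\cite[Section~5]{HKMT22}.
Subsection~\ref{ssec:lift} recalls the general lifting theorem, and Subsection~\ref{ssec:pf_profile} applies it.

\subsection{Statement of the lifting theorem}\label{ssec:lift}

\begin{thm}[{\cite[Theorem~C.3]{HKMT22}}]\label{thm:lift}
Let $\{\xi_L\}_{L\in\N}$ be random Radon measures on a locally compact, second countable Hausdorff space $O$, and let $a_L\to\infty$.
Suppose that $(\xi_Lg_1,\ldots,\xi_Lg_m)$ satisfies an LDP with speed $a_L$ and a good convex rate function whenever $g_1,\ldots,g_m\in C_c(O)$.
Suppose also that the sequence $a_L^{-1}\log\E[\exp(a_L\xi_Lg)]$ is bounded above for each $g\in C_c(O)$.
Then this sequence has a limit $\Phi(g)$, and $\{\xi_L\}_{L\in\N}$ satisfies the LDP in $\cM(O)$ with speed $a_L$ and good rate function $\xi\mapsto\sup_{g\in C_c(O)}\{\xi g-\Phi(g)\}$.
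\end{thm}

\subsection{Proof of Theorem~\ref{thm:profile}}\label{ssec:pf_profile}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $a_L=L^d/T_L$, let $\mathbf g=(g_1,\ldots,g_m)$ have components in $C_c(O)$, and set $Z_L\coloneqq\xi_L\mathbf g\in\R^m$.
Choose a window $K\supset\supp\mathbf g$ that is a finite union of half-open dyadic cubes.
For large $l$, let $\mathcal I_l$ be the partition of $K$ into dyadic cubes of side $2^{-l}$, and let $u_\Lm$ be the center of $\Lm\in\mathcal I_l$.
Define
\[
Z_{L,l}\coloneqq\sum_{\Lm\in\mathcal I_l}\mathbf g(u_\Lm)\,\xi_L(\Lm).
\]
This is a linear image of a tuple covered by Theorem~\ref{thm:tuple}.
By the contraction principle, it satisfies an LDP with a good convex rate function for each $l$.
Uniform continuity gives numbers $\omega_l\to0$ such that
\[
|Z_L-Z_{L,l}|\le\omega_l\,\xi_L(K)
\quad\text{and}\quad
|Z_L|\le(\sup|\mathbf g|)\,\xi_L(K).
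\]
By Proposition~\ref{prop:limit}~(2) and Markov's inequality, for every $s>0$,
\[
\limsup_{L\to\infty}a_L^{-1}\log\P(\xi_L(K)>s)\le|K|\varphi(1)-s.
\]
Hence, Theorem~\ref{thm:approx} applies, and $\{Z_L\}_{L\in\N}$ satisfies an LDP with a good convex rate function.
The moment condition of Theorem~\ref{thm:lift} follows from~\eqref{eq:expmom} and Proposition~\ref{prop:limit}~(2).
We obtain the LDP for $\{\xi_L\}_{L\in\N}$ with the good convex rate function
\[
\widehat I(\xi)\coloneqq\sup_{g\in C_c(O)}\biggl\{\xi g-\int_O\varphi(g)\,du\biggr\}.
\]

It remains to show that $\widehat I=I$.
A bounded Borel function with compact support in $O$ is a limit, in $L^1(\xi+du)$, of uniformly bounded functions in $C_c(O)$.
Since $\varphi$ is locally Lipschitz, we may allow such functions in the supremum.
If $\xi$ is not absolutely continuous, it charges a compact Lebesgue null set $E$.
Taking $g=t\mathbf 1_E$ and $t\to\infty$ then gives $\widehat I(\xi)=\infty$.

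If $\xi=\rho\,du$, then $\widehat I(\xi)\le I(\xi)$ by the definition of $J$.
For the converse, enumerate the rationals as $t_1=0,t_2,\ldots$, and take compact sets $K_k\uparrow O$.
For $u\in K_k$, let $g^{(k)}(u)$ be the first of $t_1,\ldots,t_k$ that maximizes $t\rho(u)-\varphi(t)$ among them, and set $g^{(k)}=0$ elsewhere.
The nonnegative functions $\rho g^{(k)}-\varphi(g^{(k)})$ increase to $J(\rho)$.
Monotone convergence gives $\widehat I(\xi)\ge I(\xi)$.
\end{proof}

\appendix

\section{States on Fock space}\label{sec:Fock}

We first compare with the ideal gas whose one-particle Hamiltonian is $h=-\Delta_V+1$, where $\Delta_V$ is the Dirichlet Laplacian.
For either statistics, the logarithm of its partition function at temperature $M>0$ is at most $(1-e^{-1/M})^{-1}\tr e^{-h/M}$.
The Dirichlet heat kernel is dominated by the free one, so $\tr e^{-h/M}\le(M/4\pi)^{d/2}|V|$.
The Gibbs variational principle for this gas therefore gives a constant $c_M$, depending only on $M$ and $d$, such that
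\begin{equation}\label{eq:entropy}
TS(\Gm)\le MS(\Gm)\le\cK(\Gm)+\E_\Gm[N(V)]+c_M|V|
\end{equation}
for $0\le T\le M$ and every state $\Gm$ on $V$ for which the right-hand side is finite.

A container meets only finitely many cells.
Hence, by Assumption~\ref{asm:ss}, $U\ge cN(V)^2-c'$ on configurations in $V$, where $c>0$ and $c'$ depend on $V$.
This shows that $\E_\Gm[N(V)^2]$ and $S(\Gm)$ are finite for admissible $\Gm$.
It also shows that $H_{V,w}$ dominates the ideal Hamiltonian minus a constant.
By the min-max principle, $H_{V,w}$ has compact resolvent, and $\tr e^{-H_{V,w}/T}<\infty$ for all $T>0$.
In particular, the Gibbs states described in Subsection~\ref{ssec:Gibbs} exist and are admissible.

For disjoint containers $V_1$ and $V_2$, there is a canonical identification $\cF(V_1\cup V_2)\simeq\cF(V_1)\otimes\cF(V_2)$.
States $\Gm_1$ on $V_1$ and $\Gm_2$ on $V_2$ thus have a \textit{product} $\Gm_1\otimes\Gm_2$, which is a state on every container that includes $V_1\cup V_2$.
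Entropies and kinetic energies add, and the configuration of the product is the union of two independent configurations.

The opposite operation is localization~\cite{DG99,HLS09,Le11}.
We include the short proof of the properties that we use.

\begin{lem}\label{lem:loc}
Let $\chi_\inn$ and $\chi_\out$ be real Lipschitz functions with $\chi_\inn^2+\chi_\out^2=1$, whose supports lie in open sets $O_\inn$ and $O_\out$.
Let $\Gm$ be an admissible state on $V$.
Split its configuration $X$ by assigning each point $x$, independently, to $X_\inn$ with probability $\chi_\inn(x)^2$, and to $X_\out$ otherwise.
Then, there exist states $\Gm_\inn$ on $V\cap O_\inn$ and $\Gm_\out$ on $V\cap O_\out$ whose configurations have the laws of $X_\inn$ and $X_\out$, and which satisfy
\begin{align*}
S(\Gm)&\le S(\Gm_\inn)+S(\Gm_\out),\\
\cK(\Gm_\inn)+\cK(\Gm_\out)&=\cK(\Gm)+\E_\Gm\bigl[X(|\nabla\chi_\inn|^2+|\nabla\chi_\out|^2)\bigr].
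\end{align*}
\end{lem}

\begin{proof}
For $E\subset\{1,\ldots,n\}$, let $\chi_E(X)\coloneqq\prod_{a\in E}\chi_\inn(x_a)\prod_{a\notin E}\chi_\out(x_a)$.
Then,
\[
\sum_E\chi_E^2=1
\quad\text{and}\quad
\sum_E|\nabla\chi_E|^2=X(|\nabla\chi_\inn|^2+|\nabla\chi_\out|^2).
\]
For $\Psi\in\cF_n(V)$, define
\[
W\Psi\coloneqq\bigoplus_{k=0}^n\binom nk^{1/2}\chi_{\{1,\ldots,k\}}\Psi
\in\bigoplus_{k=0}^n\cF_k(V\cap O_\inn)\otimes\cF_{n-k}(V\cap O_\out).
\]
Since $|\Psi|^2$ is symmetric, $W$ is an isometry from $\cF(V)$ into $\cF(V\cap O_\inn)\otimes\cF(V\cap O_\out)$.
For a unit vector $\Psi$, the function $|W\Psi|^2$ is the density of the split configuration.
By the condition on the supports, $W$ preserves Dirichlet boundary conditions.

Let $\Gm_\inn$ and $\Gm_\out$ be the two partial traces of $W\Gm W^*$.
They commute with the particle number, because distinct values of $k$ give distinct values of $n-k$.
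Their configurations have the stated laws.
An isometry preserves entropy, so the first claim is the subadditivity of the von Neumann entropy.
Finally, $\cK(\Gm_\inn)+\cK(\Gm_\out)$ is the total kinetic energy of $W\Gm W^*$.
By symmetry, the total kinetic energy of $W\Psi$ is the integral of
\[
\sum_E|\nabla(\chi_E\Psi)|^2=|\nabla\Psi|^2+|\Psi|^2\sum_E|\nabla\chi_E|^2,
\]
which proves the second claim.
\end{proof}

\section{Tools from large deviation theory}\label{sec:tools}

Let $a_L\to\infty$, and let $\{Z_L\}_{L\in\N}$ be random vectors in $\R^m$.
We use the G\"artner--Ellis theorem in the following form.

\begin{thm}[{\cite[Theorem~2.3.6 and Lemma~2.3.9]{DZ10}}]\label{thm:GE}
Suppose that
\[
\Phi(t)\coloneqq\lim_{L\to\infty}a_L^{-1}\log\E[\exp(a_L\,t\cdot Z_L)]
\]
exists in $\R$ for every $t\in\R^m$.
Then, $\Phi^*(y)\coloneqq\sup_t\{t\cdot y-\Phi(t)\}$ is convex and has compact sublevel sets, and the large deviation upper bound holds with speed $a_L$ and rate function $\Phi^*$.
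If $\Phi$ is differentiable at $t$, then every open set $G\ni\nabla\Phi(t)$ satisfies
\[
\liminf_{L\to\infty}a_L^{-1}\log\P(Z_L\in G)\ge-\Phi^*(\nabla\Phi(t)).
\]
\end{thm}

The next statement rests on~\cite[Theorem~4.2.16]{DZ10}.

\begin{thm}[{\cite[Theorem~B.4 and Remark~B.5]{HKMT22}}]\label{thm:approx}
Suppose that, for each $l$, the $\R^m$-valued process $\{Z_{L,l}\}_{L\in\N}$ satisfies an LDP with speed $a_L$ and a good convex rate function.
Suppose also that, for every $\delta>0$,
\[
\lim_{l\to\infty}\limsup_{L\to\infty}\frac{\log\P(|Z_L-Z_{L,l}|>\delta)}{a_L}
=\lim_{s\to\infty}\limsup_{L\to\infty}\frac{\log\P(|Z_L|>s)}{a_L}=-\infty.
\]
Then, $\{Z_L\}_{L\in\N}$ satisfies an LDP with speed $a_L$ and a good convex rate function.
\end{thm}

\end{document}
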